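\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{The 2/3 conjecture with more colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if the edges of $K_n$ are colored with four colors, then five vertices dominate at least $3n/5$ vertices in one color. The constant $3/5$ is optimal, and this answers a question of Erd\H{o}s, Faudree, Gould, Gy\'arf\'as, Rousseau and Schelp. With $r=q^2+q+1$ colors, where $q$ is a large prime power, $q+2$ vertices dominate $(q+1)n/r$ vertices, and both numbers are optimal; the same statement for $q=1$ is the $2/3$ conjecture. For every $r$, we also identify the limit of the proportion that boundedly many vertices dominate, and characterize when it is attained.
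\end{abstract}

\section{Introduction}
Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS} proved that in every $2$-coloring of the edges of $K_n$, some $t$ vertices dominate at least $(1-2^{-t})n$ vertices in one color. Here a set $A$ \emph{strongly $c$-dominates} the vertices joined to a vertex of $A$ by an edge of color $c$, and it \emph{$c$-dominates} these vertices together with its own. Let $f(r,t)$ be the lower limit, as $n\to\infty$, of the largest proportion of vertices that can be monochromatically dominated by $t$ vertices in every $r$-coloring of $K_n$. Random colorings show that
\begin{equation}\label{eq-random}
f(r,t)\le 1-(1-1/r)^t .
\end{equation}

A coloring due to Kierstead (see~\cite{EFGS}) gives $f(3,t)\le2/3$ for all $t$. Erd\H{o}s, Faudree, Gould, Gy\'arf\'as, Rousseau and Schelp~\cite{EFGGRS} reached $2n/3$ with $22$ vertices and conjectured that three are enough. Kr\'al', Liu, Sereni, Whalen and Yilma~\cite{KLSWY} reduced the number to four using flag algebras, and Baber and Talbot~\cite{BT} settled the conjecture by a larger computation of the same kind.

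\begin{theorem}[Baber and Talbot]\label{thm-BT}
In every $3$-coloring of the edges of $K_n$, where $n\ge3$, some three vertices strongly $c$-dominate at least $2n/3$ vertices for some color $c$.
\end{theorem}

Kierstead's coloring generalizes as follows. A \emph{pattern} is a probability distribution $x$ on the subsets of $[r]=\{1,\dots,r\}$ whose support consists of non-empty, pairwise intersecting sets. The \emph{load} of a color $c$ is $\ell_c(x)=\sum_{T\ni c}x_T$. Let $\rho_r=\min_x\max_c\ell_c(x)$, and call the patterns attaining the minimum \emph{optimal}. Give each set $T$ to about $x_Tn$ vertices, and color each edge with a color common to the sets of its ends. This shows that
\begin{equation}\label{eq-pattern}
f(r,t)\le\rho_r .
\end{equation}
Determining $\rho_r$ is the classical problem of covering all pairs by $r$ sets; see Mills~\cite{Mills} and F\"uredi~\cite{Fur}. Kr\'al' \emph{et al.}~\cite{KLSWY} asked whether constructions of this kind give the correct bounds for more than three colors.

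For $r=4$, the sets $\{1,2,3\}$, $\{1,4\}$, $\{2,4\}$, $\{3,4\}$ with probabilities $\frac25,\frac15,\frac15,\frac15$ give $\rho_4\le3/5$. Erd\H{o}s \emph{et al.}~\cite{EFGGRS} asked whether a small set always dominates $3n/5$ vertices. Baber and Talbot~\cite{BT} obtained $0.5711n$ with four vertices and left the question open. We answer it.

\begin{theorem}\label{thm-four}
In every $4$-coloring of the edges of $K_n$, some set of at most five vertices $c$-dominates at least $3n/5$ vertices for some color $c$.
\end{theorem}

By~\eqref{eq-random}, three vertices do not suffice. We do not decide whether four do. For many colors, however, we obtain an analogue of Theorem~\ref{thm-BT} that is sharp in both parameters.

\begin{theorem}\label{thm-plane}
Let $r$ be sufficiently large, and let $k$ be the positive real number with $k^2-k+1=r$. In every $r$-coloring of the edges of $K_n$, where $n\ge2$, some set of at most $\lceil k\rceil+1$ vertices strongly $c$-dominates at least $kn/r$ vertices for some color $c$.
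\end{theorem}

Theorem~\ref{thm-BT} is this statement for $k=2$. If $k-1$ is a prime power, then the uniform distribution on the lines of a projective plane is a pattern with all loads $k/r$. This leads to the value of $f(r,t)$ for every $t$.

\begin{corollary}\label{cor-plane}
Let $q$ be a sufficiently large prime power and $r=q^2+q+1$. Then
\[
f(r,t)=\begin{cases}1-(1-1/r)^t<(q+1)/r&\text{if }t\le q+1,\\ (q+1)/r&\text{if }t\ge q+2.\end{cases}
\]
\end{corollary}

Our last result answers the question from~\cite{KLSWY}. Call a pattern \emph{balanced} if all its loads are equal.

\begin{theorem}\label{thm-all}
For every $r\ge2$, we have $\lim_{t\to\infty}f(r,t)=\rho_r$. If every optimal pattern is balanced, then there is $t$ such that in every $r$-coloring of the edges of $K_n$, where $n\ge2$, at most $t$ vertices strongly dominate at least $\rho_rn$ vertices in one color. Otherwise, $f(r,t)<\rho_r$ for all $t$.
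\end{theorem}

The proofs do not use flag algebras. In Section~\ref{sec-games} we associate a zero-sum game with each set of colors, and we sample dominating vertices from optimal strategies. Duality and sampling were used for domination in tournaments by Alon \emph{et al.}~\cite{ABKKW} and by Bousquet, Lochet and Thomass\'e~\cite{BLT}. Theorems~\ref{thm-four}, \ref{thm-plane} and~\ref{thm-all} are proved in Sections~\ref{sec-four}, \ref{sec-plane} and~\ref{sec-all}, which are independent of one another.

\section{Domination Games}\label{sec-games}
Fix an $r$-coloring of a complete graph with vertex set $V$, where $|V|=n\ge2$. Add a loop at each vertex and give it the color of some edge at that vertex; the loops play the role of the blow-up in~\cite{KLSWY}. Let $\chi(u,v)$ be the color of $uv$. A set $A$ \emph{$c$-reaches} $v$ if $\chi(u,v)=c$ for some $u\in A$, possibly $u=v$.

\begin{observation}\label{obs-loops}
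The vertices $c$-reached by $A$ are $c$-dominated by $A$, and they are strongly $c$-dominated by a set of at most $2|A|$ vertices.
\end{observation}

For the second assertion, add a $c$-neighbor of each vertex of $A$ whose loop has color $c$. The \emph{value} of a set $T\subseteq[r]$ is
\[
\nu(T)=\max_{\mu}\min_{v\in V}\mu\{u:\chi(u,v)\in T\},
\]
where $\mu$ ranges over the probability distributions on $V$. Fix a maximizer $\mu_T$ and put $p_{T,c}(v)=\mu_T\{u:\chi(u,v)=c\}$. Thus
\begin{equation}\label{eq-value}
\sum_{c\in T}p_{T,c}(v)\ge\nu(T)\qquad\text{for every }v\in V.
\end{equation}

\begin{lemma}\label{lm-dual}
The function $\nu$ is monotone, and $\nu(T)+\nu([r]\setminus T)=1$ for all $T$.
\end{lemma}
\begin{proof}
Monotonicity is clear. By the minimax theorem and the symmetry of $\chi$,
\[\nu(T)=\min_\mu\max_v\mu\{u:\chi(u,v)\in T\}=1-\nu([r]\setminus T).\qedhere\]
\end{proof}

\subsection{Notation for Four Colors}
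Let $r=4$. The \emph{factor} of a set $T$ is $1-\nu(T)$. A \emph{plan} consists of weights $w_1,\dots,w_4\ge0$, not all zero, and, for each color $c$ of positive weight, a possibly random list $L_c$ of five sets containing $c$. We write lists as products, with exponents for repetitions.

An \emph{outcome} awards each non-empty set of colors to one of its elements. The \emph{term} of $c$ is then $w_c$ times the expected product of the factors of those entries of $L_c$ that are awarded to $c$. The \emph{cost} of the outcome is the sum of the terms. A plan is \emph{good} if every outcome costs at most its \emph{budget} $\frac25\sum_cw_c$.

\begin{lemma}\label{lm-plan}
If there is a good plan, then at most five vertices $c$-reach at least $3n/5$ vertices for some color $c$.
\end{lemma}
\begin{proof}
Form $A_c$ by sampling a vertex from $\mu_T$ independently for each entry $T$ of $L_c$. For every vertex $v$,
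\[
\sum_cw_c\Pr(A_c\text{ does not $c$-reach }v)=\sum_cw_c\,\EE\prod_{T\in L_c}\bigl(1-p_{T,c}(v)\bigr).
\]
For each $T$, the right side is convex and non-increasing in the vector $(p_{T,c}(v))_{c\in T}$. By~\eqref{eq-value}, we can replace this vector, without decreasing the right side, by one with a single entry $\nu(T)$ and all other entries zero. Doing so for each $T$ in turn gives the cost of an outcome. Averaging over $v$, some $A_c$ misses at most $2n/5$ vertices in expectation.
\end{proof}

\begin{lemma}\label{lm-three}
Let $t_1,t_2,t_3\ge0$ have sum at most $E+e$, and let any two have sum at most $E$. If $\theta_1,\theta_2,\theta_3\in[0,1]$, then $\sum_i\theta_it_i\le E+\theta_1\theta_2\theta_3e$.
\end{lemma}
\begin{proof}
Let $t_1$ be the smallest and $\theta=\theta_1\theta_2\theta_3$. We have $\theta_1t_1+\theta_2t_2\le\theta_1\theta_2t_1+t_2$. Repeating this with $t_3$ gives $\sum_i\theta_it_i\le\theta t_1+t_2+t_3\le\theta(E+e)+(1-\theta)E$.
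\end{proof}

Number the colors so that $\{3,4\}$ has the largest value among all pairs, and $\{2,4\}$ has the largest value among the pairs that meet $\{3,4\}$ in one color. Put $N=\{1,2,3\}$ and, for $i\in N$, put $M_i=\{i,4\}$ and $G_i=N\setminus\{i\}$. By Lemma~\ref{lm-dual}, the factors can be written as
\[
\begin{array}{cccccccc}
M_1&M_2&M_3&G_1&G_2&G_3&N&\{4\}\\\hline
b&y&z&1-b&1-y&1-z&a&1-a
\end{array}
\]
and the numbering gives $z\le y\le\min\{b,1-b\}$. For an outcome, $J$ denotes the set of $i\in N$ such that $M_i$ is awarded to $i$.

\section{Proof of Theorem~\ref{thm-four}}\label{sec-four}
Fix a counterexample. By Lemma~\ref{lm-plan} and Observation~\ref{obs-loops}, it has no good plan. We restrict its parameters in three steps, and then give a good plan for the parameters that remain.

\begin{observation}\label{obs-ab}
We have $a<0.17$ and $b<0.517$.
\end{observation}
\begin{proof}
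If $a\ge0.17$, then the weights $(0,0,0,1)$ and $L_4=\{4\}^5$ form a good plan, since $0.83^5<0.4$.

If $b\ge0.517$, then the three pairs inside $\{2,3,4\}$ have factors at most $\theta=0.483$. Take the weights $(0,1,1,1)$. Each of the colors $2,3,4$ lists one of its two pairs, chosen uniformly, three times, and the other twice. An outcome costs at most $3(\theta^2+\theta^3)/2$ or at most $1+(\theta^2+\theta^3)/2+\theta^5$. Both are less than $1.1993$, and the budget is $1.2$.
\end{proof}

\begin{lemma}\label{lm-large}
If $b\ge0.42$, then $z>b-0.14$.
\end{lemma}
\begin{proof}
Suppose that $z\le b-0.14$. Put $s=\min\{b,1-b\}\in[0.42,0.5]$, so that $y\le s$, and $w=1.682-1.6s\in[0.882,1.01]$. Take the weights $(0,1,1,w)$ and
\[L_2=G_1^3M_2^2,\qquad L_3=G_1^3M_3^2,\qquad L_4=M_2^3M_3^2 .\]
The budget is $0.8+0.4w$. Let $X=(1-b)^3$. According to the awards of $M_2$ and $M_3$, the cost is at most one of
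\[
y^2+Xz^2+w,\qquad 1+X+wy^3z^2,\qquad 1+Xy^2+w\max\{z^2,y^3\}.
\]
We use that $Xz^2\le(1-b)^3(b-0.14)^2\le\frac{108}{3125}\,0.86^5<0.0163$.

For the first expression, it suffices that $s^2+0.0163+0.6w\le0.8$. The left side is convex in $s$, with values $0.7987$ and $0.7955$ at the endpoints.

If $b\le1/2$, the second expression is at most the convex function $1+(1-b)^3+1.01b^3(b-0.14)^2$. At $b=0.42$ and $b=0.5$ this is less than $1.201$ and $1.142$, while the budget, which is linear, equals $1.204$ and $1.1528$. If $b\ge1/2$, then $y^3\le X\le1/8$, and the expression is at most $1.125+1.01\cdot0.0163<1.1528$.

For the third, let first $b\le1/2$. Then $Xy^2\le108/3125<0.035$ and $\max\{z^2,y^3\}\le0.1296$, and indeed $0.235\le0.882\,(0.4-0.1296)$. If $b\ge1/2$, then $Xy^2\le1/32$ and $\max\{z^2,y^3\}\le(b-0.14)^2$. The function $w\,(0.4-(b-0.14)^2)$ is concave on $[0.5,0.517]$, and it exceeds $0.234>0.2+1/32$ at both endpoints. So the plan is good, a contradiction.
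\end{proof}

\begin{lemma}\label{lm-small}
If $b\le0.42$, then $z>0.28$.
\end{lemma}
\begin{proof}
Suppose that $z\le0.28$. If $a\ge b^2$, take the weights $(1-a,1-a,1-a,2+3a)$, the lists $L_i=M_i^3N^2$ for $i\in N$, and $L_4=M_1M_2M_3\{4\}^2$. The budget is $2$. The first three terms add up to at most $(1-a)(2+a^2)\le2-2a+a^2$. The last is at most $(2-a)b^{3-|J|}$, because $(2+3a)(1-a)^2\le2-a$. So the cost is at most $2$ if $|J|\le1$. It is at most $1+2b^3+2b<2$ if $|J|=2$, and at most $2b^3+2-a\le2$ if $|J|=3$. The plan is good.

Hence $a<b^2$. Put $g=(1-b)^2$ and $w=2-1.9b$. Take the weights $(g,1,1,w)$ and
\[
L_1=M_1^4N,\qquad L_2=M_2^2G_1^2N,\qquad L_3=M_3^2G_1^2N,\qquad L_4=M_1^2M_2^2M_3 .
\]
The budget is $0.4(2+g+w)=1+g+b(0.44-0.6b)\ge1+g+0.188b$. Once $G_1$ is awarded, the first three terms are $g,g,1$ in some order. We apply Lemma~\ref{lm-three} with $E=1+g$ and $e=g$, and we use $bg\le4/27$ and $bw\le0.505$.

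If $|J|=0$, the cost is at most $1+g+b^2g+0.28b^4w\le1+g+0.174b$. If $|J|=1$, it is at most $1+g+b^4g+0.28b^2w\le1+g+0.168b$.

If $|J|=2$, the term of the color in $N\setminus J$ is at most $1$, so the cost is at most
\[(1-b^2)+b^2(1+g+b^2g)+0.28w.\]
The budget exceeds this by $g(0.4-b^2-b^4)+0.12w-0.2$, which is decreasing in $b$ and positive at $b=0.42$.

If $|J|=3$, then, as $z\le y\le b$, the cost is at most $gb^4+b^2+gz^2+w$. The budget equals $w+0.34b+0.4b^2$. We may assume that $b>0$, and since $gb^3<0.025$, it suffices that $0.6b+gz^2/b\le0.315$. For $b\le0.28$, the left side is at most $0.6b+gb$, which is increasing. For $b\ge0.28$, it is at most $0.6b+0.0784g/b$, which is convex. These bounds are less than $0.3132$ at $b=0.28$, and the second is less than $0.3148$ at $b=0.42$. So this plan is good, a contradiction.
\end{proof}

It remains to treat the case in which all six pairs have values close to $1/2$.

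\begin{proof}[Proof of Theorem~\ref{thm-four}]
Let $B=\max\{b,0.42\}\in[0.42,0.517]$. By Lemmas~\ref{lm-large} and~\ref{lm-small}, $B-0.14\le z\le y\le B$. Put
\[
d=y-B+0.14\in[0,0.14],\qquad h=1.14-B,\qquad Y=1-y=h-d,
\]
and $w=2.482-2.2B$. Take the weights $(1,1,1+d,w)$ and $L_i=M_i^2G_jG_kN$, where $\{i,j,k\}=N$. The list $L_4$ contains one of $M_1,M_2,M_3$, chosen uniformly, once, and the other two twice. The budget is $0.4(3+d+w)$.

The factors of $G_1$ and $G_2$ are at most $Y$, that of $G_3$ is at most $h$, and $(1+d)Y\le h$. So once $G_1,G_2,G_3$ are awarded, the first three terms are bounded, in some order, by
\[(1,h,hY),\qquad(1+d,Y,hY)\qquad\text{or}\qquad(h,Y,(1+d)Y).\]
In each case Lemma~\ref{lm-three} applies with $E=1+h$ and $e=hY$; in the last case this follows from $2Y-Y^2\le1$. As $Bh\le0.325$, we have $aB^2e=aBh(Bh-Bd)\le0.018-0.023d$. Hence the cost of an outcome with $|J|=j$ is at most $C_j$, where
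\begin{align*}
C_0&=1+h+0.17hY+wB^2y^3,\\
C_1&=1+h+0.018-0.023d+w(B^2y+By^2+B^2y^2)/3,\\
C_2&=1+d+B^2Y(1+0.17h)+0.351w,\\
C_3&=B^2+hy^2(1+0.17Y)+w.
\end{align*}
For $C_2$, we bounded the first three terms by $(1-B^2)(1+d)+B^2(E+ae)$ and the last by $w(B+2B^2)/3$. For $C_3$, we bounded the first three by $(B^2-y^2)+y^2(E+ae)$.

We regard these as functions of $(B,d)\in[0.42,0.517]\times[0,0.14]$. The difference between $C_2$ and the budget is $0.6d+B^2Y(1+0.17h)-0.2-0.049w$. It increases with $d$, and at $d=0.14$ it is at most $0.084+\frac4{27}\cdot1.123-0.265<0$.

Each of $C_0,C_1,C_3$ is convex in $d$ and convex in $B$. Indeed, $C_3=B^2+h\varphi(y)+w$ with $\varphi(y)=y^2(1.17-0.17y)$, where $\varphi''\ge1.8$ and $\varphi'\le1.1$. Its second derivatives are $h\varphi''>0$ and $2+h\varphi''-2\varphi'>0$. For $C_0$ and $C_1$, convexity in $d$ is clear, and $hY$ is convex in $B$. If $m$ is a monomial of degree at least three in $B$ and $y$, then, differentiating in $B$ with $d$ fixed, $m''\ge2m'/B$. Since $w\ge2.2B$, this gives $(wm)''=wm''-4.4m'\ge0$.

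The budget is linear, so it suffices to compare it with $C_0,C_1,C_3$ at the four corners. Table~\ref{tb} does this. The plan is good, a contradiction.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$B$&$d$&$C_0$&$C_1$&$C_3$&budget\\
\midrule
0.42&0&1.8142&1.7880&1.7978&1.82320\\
0.42&0.14&1.8114&1.8279&1.8740&1.87920\\
0.517&0&1.7083&1.7362&1.7099&1.73784\\
0.517&0.14&1.7239&1.7937&1.7921&1.79384\\
\bottomrule
\end{tabular}
\caption{The values at the corners. The costs are rounded up.}\label{tb}
\end{table}

\section{Proof of Theorem~\ref{thm-plane}}\label{sec-plane}
We show that a counterexample is extremely close to a coloring built from a projective plane, and then use the plane to find a dominating set. There are no loops in this section. We write $\lambda(X)=|X|/n$ and $\alpha=k/r$. Degrees are divided by $n$, and the \emph{density} of a graph is its average degree in this normalization.

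The first lemma is a greedy estimate. For $t=2$ it gives the bound $5(n-1)/9$ for three colors from~\cite{EFGGRS}. We believe that the argument essentially goes back to that paper, and we claim no novelty for it.

\begin{lemma}\label{lm-greedy}
Let $t\ge2$ and $F(x)=x(1-x)^{t-1}+p\sum_{j=0}^{t-2}(1-x)^j$. In a graph of density at least $p>0$ and maximum degree $\Delta$, at most $t$ vertices strongly dominate a set of measure at least $F(\Delta)$. On any closed subinterval of $[0,1)$, the minimum of $F$ is attained at an endpoint. In particular, at most $t$ vertices strongly dominate a set of measure at least $\min\{1-(1-p)^t,\sqrt p\}$.
\end{lemma}
\begin{proof}
Start with a vertex of maximum degree. Suppose that the set dominated so far has measure $x$. Summing the degrees outside it, we find a vertex whose neighbors outside it have measure at least $p-\Delta x$. Adding this vertex gives measure at least $(1-\Delta)x+p$, and $t-1$ such steps give $F(\Delta)$. The function
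\[
F'(x)/(1-x)^{t-2}=1-tx-p\sum_{j=1}^{t-2}j(1-x)^{j+1-t}
\]
is decreasing, which proves the second assertion. Finally, $\Delta\ge p$, $F(p)=1-(1-p)^t$ and $F(\sqrt p)=\sqrt p$, while one vertex suffices if $\Delta\ge\sqrt p$.
\end{proof}

The second lemma is a form of Fisher's inequality for partial coverings.

\begin{lemma}\label{lm-fisher}
Let $2\le m\le r$, and let $D_1,\dots,D_m\subseteq V$ satisfy $\lambda(D_c)=\alpha-s_c$ with $s_c\ge0$. Let $U$ be the probability that two independent uniform vertices lie in no common $D_c$. Then
\[
U\ge\Bigl(1-\frac2r\Bigr)\frac{r-m}{r}+\sum_c(2\alpha-s_c-6\alpha^2)s_c .
\]
\end{lemma}
\begin{proof}
Put $B_v=\{c:v\in D_c\}$, $k_v=|B_v|$ and $s=\sum_cs_c$, so that $\EE k_v=m\alpha-s$. Put $\Lambda=|B_u\cap B_v|\le\sqrt{k_uk_v}$ and $Q_{cd}=\EE[\mathbf 1_{c,d\in B_v}/\sqrt{k_v}]$, where $0/0=0$. The function $\psi(x)=\sqrt x\,(x-1)_+$ is convex on $[0,\infty)$. By the Cauchy--Schwarz and Jensen inequalities,
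\begin{align}
1-U&\le\EE\Bigl[\Lambda-\frac{\Lambda(\Lambda-1)}{\sqrt{k_uk_v}}\Bigr]=\sum_c\lambda(D_c)^2-\sum_{c\ne d}Q_{cd}^2\label{eq-f1}\\
&\le\sum_c\lambda(D_c)^2-\frac{(\EE\psi(k_v))^2}{m(m-1)}\label{eq-f2}\\
&\le\sum_c\lambda(D_c)^2-\frac{\psi(m\alpha-s)^2}{m(m-1)}.\label{eq-f3}
\end{align}
The derivative of $\psi(x)^2$ is at most $3x^2$, so~\eqref{eq-f3} is at most
\[
m\alpha^2-\alpha\frac{(m\alpha-1)_+^2}{m-1}-\sum_c(2\alpha-s_c-6\alpha^2)s_c .
\]
The fraction is at least $2(m\alpha-1)/k-(m-1)/k^2$. With this substitution, the first two terms form a linear function of $m$. It equals $1$ at $m=r$, and its slope is $\frac1r\bigl(1-\frac{2k-1}{kr}\bigr)\ge\frac1r\bigl(1-\frac2r\bigr)$.
\end{proof}

Now let $r$ be large and $t=\lceil k\rceil+1$, and fix a counterexample. Thus any $t$ vertices strongly dominate a set of measure less than $\alpha$ in each color. A quantity is \emph{negligible} if its absolute value is at most $\exp(-\Omega(k))$, uniformly in $n$ and in the coloring. Multiplying by a fixed power of $r$ preserves negligibility.

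\begin{observation}\label{obs-n}
We have $n>r$.
\end{observation}
\begin{proof}
Otherwise $\lceil\alpha n\rceil\le t$. Let $D_c$ be the set of vertices incident with color $c$. Any $t$ of them are strongly $c$-dominated by at most $t$ vertices, so $\lambda(D_c)<\alpha$. Then Lemma~\ref{lm-fisher} with $m=r$ gives $U>0$, whereas $U=0$.
\end{proof}

Call a color \emph{heavy} if its density is at least $p_0=\bigl(1-\frac1{3k}\bigr)/r$. Note that
\begin{equation}\label{eq-p0}
1-(1-p_0)^t\ge(k+1)p_0-\tfrac12k(k+1)p_0^2=\frac{k+1/6-o(1)}r>\alpha .
\end{equation}
By Lemma~\ref{lm-greedy}, every heavy color therefore has density less than $\alpha^2$. The densities add up to $1-1/n>1-1/r$, and the other colors contribute at most $1-\frac1{3k}$. So there are at least two heavy colors.

\begin{lemma}\label{lm-core}
For every heavy color $c$, the set $D_c$ strongly $c$-dominated by a suitable set of at most $k$ vertices has the following properties. Its measure is $\alpha-s_c$ with $0<s_c\le0.1\alpha$, and the proportion of ordered pairs that have color $c$ and are not in $D_c\times D_c$ is at most $1.7\alpha s_c$ plus a negligible quantity.
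\end{lemma}
\begin{proof}
We work in the graph of color $c$ and write $d(v)$ for degrees. Apply Lemma~\ref{lm-greedy} with $p=p_0$. Since $t\alpha\to1$ and $p_0/\alpha^2\to1$,
\[
F(0.9\alpha)/\alpha\longrightarrow0.9\exp(-0.9)+\frac{1-\exp(-0.9)}{0.9}>1.02 .
\]
With~\eqref{eq-p0}, this gives $F>\alpha$ on $[p_0,0.9\alpha]$. Hence some vertex $u_0$ has a neighborhood $W$ with $0.9\alpha<\lambda(W)<\alpha$. The neighbors of any vertex outside $W$ have measure less than $0.1\alpha$. So each vertex with $d(v)\ge0.2\alpha$ is adjacent to at least a tenth of $W$. Add $\lfloor k/20\rfloor$ random vertices of $W$ to $u_0$. For some choice, the strongly dominated set $D_c\supseteq W$ contains all vertices with $d(v)\ge0.2\alpha$, apart from a set of negligible measure.

Let $R$ be the set of $v\notin D_c$ with $d(v)<0.2\alpha$. We can still add $l=\lceil0.95k\rceil$ vertices, so any $l$ vertices strongly dominate a part of $R$ of measure less than $s_c$. A vertex $v\in R$ has a neighbor among $l$ independent uniform vertices with probability at least $ld(v)(1-ld(v)/2)\ge0.85\,d(v)/\alpha$. Hence the adjacent pairs in $R\times V$ have measure at most $1.2\alpha s_c$.

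A vertex $v\in R$ is adjacent to a proportion $x\le2/9$ of $D_c$. It has a neighbor among three independent uniform vertices of $D_c$ with probability at least $3x(1-x)\ge2x$. Hence the adjacent pairs in $D_c\times R$ have measure at most $0.5\alpha s_c$. Every other adjacent pair outside $D_c\times D_c$ meets the set of negligible measure.
\end{proof}

We keep the notation $B_v$, $k_v$, $s$ and $U$ for these sets $D_c$.

\begin{lemma}\label{lm-design}
All colors are heavy, $s$ is negligible and $k$ is an integer. Moreover, let $\PP$ be the family of $k$-sets $P$ with $\lambda\{v:B_v=P\}\ge\frac2{3r}$. Then every pair of colors lies in exactly one member of $\PP$.
\end{lemma}
\begin{proof}
Let $m$ be the number of heavy colors. The pairs $(v,v)$ contribute $\lambda\{v:B_v=\emptyset\}/n\le U/r$ to $U$. By Lemmas~\ref{lm-core} and~\ref{lm-fisher}, for some negligible $\varepsilon$,
\[
\Bigl(1-\frac1r\Bigr)U\le(r-m)p_0+1.7\alpha s+\varepsilon
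\quad\text{and}\quad
U\ge\Bigl(1-\frac2r\Bigr)\frac{r-m}r+1.8\alpha s .
\]
It follows that $\frac{r-m}r\bigl(\frac1{3k}-\frac3r\bigr)+0.05\alpha s\le\varepsilon$. So $m=r$, and $s$ and $U$ are negligible. Since the right side of~\eqref{eq-f3} is at most $1$, each of the inequalities \eqref{eq-f1}, \eqref{eq-f2} and~\eqref{eq-f3} loses only a negligible amount.

At each integer $j\in[0,r]$, the function $\psi$ exceeds its tangent at $\bar k=k-s$ by at least $(j-\bar k)^2/(16\sqrt r)$. So~\eqref{eq-f3} shows that the variance of $k_v$ is negligible. Thus $j-k$ is negligible for some integer $j$. Then the integer $j^2-j+1-r$ is negligible, so $k=j$. Also $k_v=k$ outside a set of negligible measure.

By~\eqref{eq-f2}, each $Q_{cd}$ with $c\ne d$ differs negligibly from the average of these numbers. Hence $\lambda(D_c\cap D_d)-1/r$ is negligible. In~\eqref{eq-f1}, a pair with $k_u=k_v=k$ and $1<\Lambda<k$ loses $(\Lambda-1)(1-\Lambda/k)\ge1/k$, so such pairs have negligible measure. Therefore $B_v$ is one and the same $k$-set on all but a negligible part of $D_c\cap D_d$. This set is the only member of $\PP$ containing $c$ and $d$.
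\end{proof}

Thus $\PP$ is the set of lines of a projective plane on the colors. There are $r$ lines, and each color lies on $k$ of them.

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
Let $D_c^*$ be a largest set strongly $c$-dominated by at most $k$ vertices. Put $s_c^*=\alpha-\lambda(D_c^*)\in(0,s_c]$ and $s^*=\sum_cs_c^*$. Since $t=k+1$, the $c$-neighbors of any vertex have measure less than $s_c$ outside $D_c$, and less than $s_c^*$ outside $D_c^*$. In particular, $\lambda(D_c^*\setminus D_c)\le ks_c$. So the disjoint sets
\[
X_P=\{v:B_v=P\}\setminus\bigcup_{c\notin P}D_c^*\qquad(P\in\PP)
\]
have measure at least $1/(2r)$. Choose $u_P\in X_P$ uniformly and independently, and let $S_c=\{u_P:c\in P\}$, a set of $k$ vertices.

Fix a vertex $v$. Call a line $P$ \emph{bad} if $u_P\ne v$ and the color $c$ of $vu_P$ is not in $P$. In that case $u_P$ is a $c$-neighbor of $v$ outside $D_c^*$. So the number $Z$ of bad lines satisfies $\EE Z\le2rs^*$ and, by independence, $\EE\binom Z2\le2r^2(s^*)^2$.

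Let $C$ be the set of colors $c$ such that $S_c$ strongly $c$-dominates $v$. It meets every line, except for the bad ones and at most one with $u_P=v$. Suppose that $|C|=k-j$ with $j\ge1$. Any two colors share a line, so $C$ meets at most $1+(k-j)(k-1)$ lines and misses at least $j(k-1)$. Then $Z\ge j(k-1)-1\ge2j$. Hence $|C|\ge k-\binom Z2$ in all cases.

Take expectations and average over $v$. By the choice of the sets $D_c^*$,
\[
k-s^*=\sum_c\lambda(D_c^*)\ge k-2r^2(s^*)^2 .
\]
As $s^*>0$, we obtain $s^*\ge1/(2r^2)$. This is impossible, since $s^*\le s$ is negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-plane}]
Let $k=q+1$. For $t>k$, combine Theorem~\ref{thm-plane} with~\eqref{eq-pattern}. For $t\le k$, three terms of the binomial expansion give
\[
r\bigl(1-(1-1/r)^t\bigr)\le k-\frac12+\frac{k+1}{6r}\le k-\frac12+\frac3{8k}\le\sqrt r<k .
\]
So Lemma~\ref{lm-greedy}, applied to the densest color, matches~\eqref{eq-random}. The case $t=1$ is trivial.
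\end{proof}

\section{Proof of Theorem~\ref{thm-all}}\label{sec-all}
We return to the setting of Section~\ref{sec-games} and extract a pattern from an arbitrary coloring. Let $\MM$ consist of the sets $T$ with $\nu(T)>1/2$, together with those with $\nu(T)=1/2$ and $1\in T$. By Lemma~\ref{lm-dual}, $\MM$ is closed under supersets and contains exactly one of any two complementary sets. So any two of its members intersect. The \emph{type} of a vertex $v$ is
\[
H_v=\{c:p_{T,c}(v)\ge1/(2r)\text{ for some }T\subseteq[r]\}.
\]
By~\eqref{eq-value}, $H_v$ meets every member of $\MM$, and hence $H_v\in\MM$. So the distribution of types is a pattern.

\begin{lemma}\label{lm-stable}
Suppose that every optimal pattern is balanced. There is $K=K(r)$ such that every distribution $x$ on $\MM$, with $\delta=\max_c\ell_c(x)-\rho_r$, satisfies $\rho_r-\ell_c(x)\le K\delta$ for all $c$, and
\[
x_T\le K\Bigl(\delta+\sum_{T':\,T\cap T'=\{c\}}x_{T'}\Bigr)\qquad\text{whenever }c\in T\in\MM.
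\]
\end{lemma}
\begin{proof}
Consider the polytope of pairs $(x,\delta)$ with $0\le\delta\le1$ and $\ell_c(x)\le\rho_r+\delta$ for all $c$. The inequalities are linear, there are finitely many families $\MM$, and each polytope has finitely many vertices. So it suffices to show that each left side is non-positive when the corresponding right side vanishes. In that case $x$ is optimal, hence balanced, which settles the first inequality. In the second, suppose that $x_T>0$. Then $T\setminus\{c\}$ meets every set in the support of $x$. Moving the probability of $T$ to $T\setminus\{c\}$ gives an optimal pattern in which $c$ has load less than $\rho_r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Let $x$ be the distribution of types and $\delta=\max_c\ell_c(x)-\rho_r\ge0$. Form $A$ by sampling $j$ vertices independently from each $\mu_T$, so that $|A|\le2^rj$. Let $P_c(v)$ be the probability that $A$ $c$-reaches $v$, and let $\varepsilon=(1-\frac1{2r})^{j-1}$. If $c\in H_v$, then $P_c(v)\ge1-\varepsilon$. Hence $f(r,2^rj)\ge(1-\varepsilon)\rho_r$, which together with~\eqref{eq-pattern} gives the limit.

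Suppose that every optimal pattern is balanced. We compare the gain from colors outside the type of a vertex with the loss in colors inside it. With $v$ uniform, put
\[
\eta(v)=\sum_{c\notin H_v}P_c(v),\qquad\eta=\EE\,\eta(v),\qquad L=\EE\sum_{c\in H_v}\bigl(1-P_c(v)\bigr).
\]
Write $\beta(T)=1-\nu(T)$. Since $P_c(v)\ge p_{T,c}(v)$ for all $T$, applying~\eqref{eq-value} to the complement of $H_v$ gives $\eta(v)\ge\beta(H_v)$. Thus $\sum_Tx_T\beta(T)\le\eta$.

For $c\in T\in\MM$, let $\beta(T,c)$ be the least $\beta(T')$ over $T'\in\MM$ with $T\cap T'=\{c\}$, or $1$ if there is no such $T'$. Lemma~\ref{lm-stable} gives $x_T\beta(T,c)\le K(\delta+\eta)$. If $H_v=T$ and $T\cap T'=\{c\}$, then~\eqref{eq-value} gives $1-p_{T',c}(v)\le\beta(T')+\eta(v)$. Consider one sample from $\mu_{T'}$ and $j-1$ other samples from a distribution that witnesses $c\in H_v$. They show that $1-P_c(v)\le\varepsilon(\beta(T,c)+\eta(v))$. Consequently,
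\[L\le\varepsilon r(2^rK+1)(\delta+\eta).\]

Suppose that $\EE P_c(v)<\rho_r$ for every $c$. A color of maximum load gives $\delta<L$. Summing over the colors gives $\sum_c\ell_c(x)-L+\eta<r\rho_r$, so $\eta<L+rK\delta$ by Lemma~\ref{lm-stable}. Hence $\delta+\eta<(2+rK)L$, which contradicts the bound on $L$ once $j$ is large in terms of $r$. So some choice of $A$ reaches at least $\rho_rn$ vertices in one color, and Observation~\ref{obs-loops} gives the second assertion.

Finally, let $x$ be an optimal pattern with, say, $\ell_1(x)<\rho_r$. Given $t$, choose $\theta>0$ with $\ell_1(x)+t\theta<\rho_r$. Take the coloring used for~\eqref{eq-pattern} and recolor each edge with color $1$ independently with probability $\theta$. By Chernoff's bound and a union bound, with high probability every set of $t$ vertices dominates at most $(\ell_1(x)+t\theta+o(1))n$ vertices in color $1$, and at most $((1-\theta^t)\rho_r+o(1))n$ vertices in any other color. Thus $f(r,t)<\rho_r$.
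\end{proof}

\section{Concluding remarks}
Both alternatives in Theorem~\ref{thm-all} occur. For $r=2$, the pattern concentrated on $\{1\}$ is optimal and unbalanced. Now let $q$ be a prime power, and let $r$ be $q^2+q$ or $q^2+q+1$. The affine and projective planes of order $q$ give $\rho_r\le(q+1)/r\le1/q$. A set $T$ in the support of a pattern satisfies $\sum_{c\in T}\ell_c(x)\ge1+x_T(|T|-1)$, so $|T|\le q$ forces a load greater than $1/q$. Hence the loads of an optimal pattern add up to at least $q+1$, and all of them equal $(q+1)/r$. For instance, boundedly many vertices dominate $n/2$ vertices with six colors, and $3n/7$ with seven. We do not know whether an unbalanced optimal pattern exists for some $r\ge3$.

Corollary~\ref{cor-plane} might suggest that $f(r,t)$ is always the smaller of the bounds~\eqref{eq-random} and~\eqref{eq-pattern}. This is false. Take two disjoint cliques of order $n/2$ in colors $1$ and $2$, and color the edges between them randomly with four further colors. In each of these, four vertices dominate at most $7n/16+o(n)$ vertices. Recoloring a small random proportion of the clique edges with color $3$ shows that $f(6,4)<1/2$, although both bounds are at least $1/2$.

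Two cases of the original problem remain open. The first is Theorem~\ref{thm-plane} for small planes, starting with $r=7$. The second is whether four vertices suffice in Theorem~\ref{thm-four}. One difficulty is that four vertices admit a further tight coloring. Take parts $A,B,C$ of sizes $2n/5$, $n/5$, $2n/5$. Use color $1$ inside $A\cup B$, color $2$ on the remaining edges inside $B\cup C$, and colors $3$ and $4$ at random between $A$ and $C$. The best four vertices dominate $3n/5+o(n)$ vertices in each color, although colors $3$ and $4$ are each incident with $4n/5$ vertices. A proof for four vertices would have to be exact for this coloring as well.

\end{document}
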